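\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Ha}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cp}{\operatorname{cap}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{The Loewner equation for multiple slits: Pommerenke's question and the uniqueness of constant coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
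\maketitle

\begin{abstract}
The Loewner equation for $m$ slits produces a domain from $m$ coefficients and $m$ driving functions.

In 1966 Pommerenke asked whether every normalized univalent function is produced by a single measurable driving function. We show that the answer is no, even if countably many driving functions are allowed. The reason is that, for a generic continuous Herglotz vector field, the first element of its Loewner chain starts no other Loewner chain.

It is stated in the literature that $m$ disjoint slits are generated by exactly one choice of constant coefficients. We prove that this holds for all $m$-slits if and only if $m\le2$ in the radial case, and if and only if $m\le 3$ in the chordal case. In these ranges the slits may have common starting points. For larger $m$ there are analytic slits with arbitrarily many choices. The radial statements hold in every circular slit disk.
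\end{abstract}

\section{Introduction and results}

\subsection{The main results}

\noindent\textbf{Measurable driving functions}\medskip

Throughout, $\D$ is the unit disk, $\Ha$ is the upper half-plane, and $\mathcal S$ is the class of univalent $f\colon\D\to\C$ with $f(0)=0$, $f'(0)=1$. A \emph{Loewner chain} is a family $f_t\in e^t\mathcal S$, $t\ge0$, with increasing images. Let $\mathcal P$ be the class of holomorphic functions $p$ on $\D$ with $\Re p>0$ and $p(0)=1$. Each has the form $\int\frac{\xi+z}{\xi-z}\,d\mu(\xi)$ for a unique probability measure $\mu$ on $\partial\D$, its \emph{Herglotz measure}. The following result is classical, see \cite[Section 6.1]{Pom75}.

\begin{thmA}
Every $f\in\mathcal S$ is the first element $f_0$ of a Loewner chain. The equation $\dot f_t(z)=zf_t'(z)p(t,z)$, for almost every $t$, is a bijection between Loewner chains and measurable maps $t\mapsto p(t,\cdot)\in\mathcal P$, taken modulo null sets. The maps $\varphi_{s,t}=f_t^{-1}\circ f_s$, $s\le t$, satisfy
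\begin{equation}\label{ODE}
\partial_t\varphi_{s,t}=-\varphi_{s,t}\,p(t,\varphi_{s,t}),\qquad \varphi_{s,s}(z)=z,\qquad f_s=\lim_{t\to\infty}e^t\varphi_{s,t}.
\end{equation}
\end{thmA}

Loewner's original equation \cite{Loe} and its version for several slits \cite{Pes} correspond to the vector fields
\begin{equation}\label{atomic}
p(t,z)=\sum_{k=1}^m\lambda_k(t)\,\frac{\xi_k(t)+z}{\xi_k(t)-z},\qquad |\xi_k(t)|=1,\quad\lambda_k(t)\ge0,\quad\sum_k\lambda_k(t)=1 .
\end{equation}
Already $m=1$ with continuous $\xi_1$ gives a dense subset of $\mathcal S$. Pommerenke \cite[Theorem 2]{Pom66} proved that $m=1$ with measurable $\xi_1$ gives every $f$ for which $\hat\C\setminus f(\D)$ is path connected, and he asked whether it gives all of $\mathcal S$. This would be a bang-bang principle for the Loewner equation. Hotta and Schlei\ss inger \cite[Section 2.4]{HS} list the question as open. They point out that it would be settled by a function whose Loewner chain is unique and not of Loewner's form. We show that this situation is the typical one.

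Let $\mathcal H$ be the space of continuous maps $[0,\infty)\to\mathcal P$, with locally uniform convergence on $[0,\infty)\times\D$. It is completely metrizable.

\begin{theorem}\label{generic}
There is a dense $G_\delta$ set $\mathcal G\subset\mathcal H$ such that the following holds for every $p\in\mathcal G$ and its Loewner chain $(f_t)$.
\begin{enumerate}
\item Every simply connected domain $E\subsetneq\C$ containing $f_0(\D)$ is one of the domains $f_t(\D)$. In particular, no other Loewner chain starts at $f_0$.
\item For every $t\ge0$, the Herglotz measure of $p(t,\cdot)$ has no atoms.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{pomm}
Pommerenke's question has a negative answer. There is a dense set of functions in $\mathcal S$ which start no Loewner chain with a vector field \eqref{atomic}, whatever $m\le\infty$ and the measurable functions $\lambda_k,\xi_k$ may be. Likewise, for every $T>0$, some simply connected subdomain of $\D$ with conformal radius $e^{-T}$ at $0$ is not of the form $\varphi_{0,T}(\D)$ for any such field.
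\end{corollary}

\medskip\noindent\textbf{Constant coefficients}\medskip

For finitely many slits a representation always exists, and the problem is to single out a canonical one. We treat two settings together.

In the \emph{radial case}, $\Omega$ is a circular slit disk, that is, $\D$ with finitely many (possibly no) disjoint proper circular arcs centered at $0$ removed. We put $\partial=\partial\D$. In the \emph{chordal case}, $\Omega=\Ha$ and $\partial=\R$. A \emph{slit} is a set $\gamma(0,1]\subset\Omega\setminus\{0\}$, where $\gamma$ is a simple curve with $\gamma(0)\in\partial$. An \emph{$m$-slit} $\Gamma$ consists of $m$ pairwise disjoint slits $\Gamma_1,\dots,\Gamma_m$. Their starting points may coincide.

Let $K$ be a finite union of disjoint slits. In the radial case, $g_K$ is the conformal map of $\Omega\setminus K$ onto a circular slit disk with $g_K(0)=0$, $g_K'(0)>0$ which sends the outer boundary to $\partial\D$, and $\cp K=\log g_K'(0)$. In the chordal case, $g_K(z)=z+(\cp K)/z+\dots$ maps $\Ha\setminus K$ onto $\Ha$. We put
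\[
V(\xi,w;D)=w\,\Phi(\xi,w;D)\quad\text{(radial)},\qquad V(\xi,w;\Ha)=\frac1{w-\xi}\quad\text{(chordal)}.
\]
Here $\Phi(\xi,\cdot\,;D)$ maps $D$ conformally onto the right half-plane minus vertical slits, with $\xi\mapsto\infty$ and $0\mapsto1$. In particular $\Phi(\xi,w;\D)=\frac{\xi+w}{\xi-w}$.

\begin{definition}
Let $\Gamma$ be an $m$-slit and $L=\cp\Gamma$. A vector $\lambda\in(0,\infty)^m$ with $\sum\lambda_k=1$ is a \emph{coefficient vector} of $\Gamma$ if the slits have parametrizations $\tilde\gamma_k$ on $[0,L]$ such that the maps $g_t\colon\Omega\setminus\bigcup_k\tilde\gamma_k(0,t]\to D_t$ satisfy
\begin{equation}\label{const}
\dot g_t(z)=\sum_{k=1}^m\lambda_k\,V(\xi_k(t),g_t(z);D_t),\qquad \xi_k(t)=g_t(\tilde\gamma_k(t)),
\end{equation}
for $0<t\le L$ and $z\in\Omega\setminus\Gamma$. We write $\Lambda(\Gamma)$ for the set of coefficient vectors.
\end{definition}

The driving functions $\xi_k$ are continuous, so \eqref{const} then holds at $t=0$ as well.

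The following statement appears in three places: \emph{for every $m$, an $m$-slit with distinct starting points has exactly one coefficient vector.} It is \cite[Theorem 1.1]{RS} in the chordal case and \cite[Theorem 1]{BS15} in the radial case. Both papers attribute the case of piecewise analytic slits in $\D$ to Prokhorov \cite{Pro}. The proofs in \cite{RS,BS15} are written for $m=2$, with the remark that the general case follows by induction. The uniqueness assertion is in fact false.

\begin{theorem}\label{many}
Let $m\ge3$ in the radial case, with $\Omega$ arbitrary, and let $m\ge4$ in the chordal case. For every $N$ there is an $m$-slit with distinct starting points which has at least $N$ coefficient vectors. This property persists under all sufficiently small uniform perturbations of the curves. In particular, the slits can be chosen analytic.
\end{theorem}

The bounds on $m$ are sharp, and the remaining assertions survive even at branch points.

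\begin{theorem}\label{unique}
Let $\Gamma$ be an $m$-slit, possibly with common starting points.
\begin{enumerate}
\item $\Lambda(\Gamma)$ is not empty. Each $\lambda\in\Lambda(\Gamma)$ determines the parametrizations and the driving functions uniquely.
\item If $m\le2$, or if $m=3$ in the chordal case, then $\Lambda(\Gamma)$ is a single point.
\end{enumerate}
\end{theorem}

For distinct starting points, part 1 is stated in \cite{RS,BS15}, where both parts are proved for $m=2$. See \cite{Sch13,Sta} for related existence results. The main new points of Theorem \ref{unique} are uniqueness for three chordal slits and uniqueness at a branch point.

\subsection{Organization of the paper}

Theorems \ref{many} and \ref{unique} rest on a reduction to an ordinary differential equation in $\R^m$. It starts from the formula of B\"ohm and Schlei\ss inger \cite[Theorem 8]{BS16}, which expresses the coefficients through the growth of the individual slits.

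Fix an $m$-slit $\Gamma$. Parametrize $\Gamma_k$ by $\gamma_k\colon[0,1]\to\overline{\Gamma_k}$ in such a way that the capacity of $\gamma_k(0,s]$, taken in $\D$ or $\Ha$, is $L_ks$ for a constant $L_k$. For $x\in[0,1]^m$ put
\[
K_x=\bigcup_k\gamma_k(0,x_k],\qquad g_x=g_{K_x},\qquad \xi_k(x)=g_x(\gamma_k(x_k)),\qquad c(x)=\cp K_x .
\]
In the chordal case we number the slits so that $\xi_1<\dots<\xi_m$ on $(0,1]^m$. Inequalities, minima and maxima of vectors are taken coordinatewise, and $\one=(1,\dots,1)$.

\begin{lemma}\label{cap}
\begin{enumerate}
\item[a)] The function $c$ is continuous on $[0,1]^m$. It is $C^1$ on $(0,1]^m$, with $w_k:=\partial_kc>0$. For distinct starting points this holds on $[0,1]^m$.
\item[b)] Let $x(t)$ be a continuous path in $(0,1]^m$ and $\lambda\in\R^m$. The maps $g_{x(t)}$ satisfy \eqref{const} at $t_0$ if and only if $\dot x(t_0)$ exists and $w_k(x(t_0))\,\dot x_k(t_0)=\lambda_k$ for all $k$.
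\item[c)] For $j\ne k$, the function $w_k$ is nonincreasing in $x_j$.
\item[d)] In the chordal case with $m=3$, $w_2/w_1$ is nonincreasing in $x_3$, and $w_2/w_3$ is nonincreasing in $x_1$.
\end{enumerate}
\end{lemma}

Extend $w_k$ to $(0,\infty)^m$ by $w_k(x)=w_k(x\wedge\one)$. This preserves c) and d). For $\lambda\in(0,\infty)^m$ consider the system
\begin{equation}\label{star}\tag{$\star$}
\dot x_k=\frac{\lambda_k}{w_k(x)},\qquad k=1,\dots,m.
\end{equation}
A \emph{solution} is a continuous path $x\colon[0,\infty)\to[0,\infty)^m$ which lies in $(0,\infty)^m$ and satisfies \eqref{star} for $t>0$. For $S\subset\{1,\dots,m\}$, let $(x|_Sy)$ be the vector which agrees with $x$ on $S$ and with $y$ elsewhere.

\begin{proposition}\label{flow}
For every $\lambda\in(0,\infty)^m$ there is exactly one solution $x^\lambda$ with $x^\lambda(0)=0$. Its coordinates are increasing homeomorphisms of $[0,\infty)$. The time $T_k(\lambda)$ at which $x^\lambda_k$ reaches $1$ is continuous in $\lambda$, and
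\begin{equation}\label{sum}
T_k(a\lambda)=T_k(\lambda)/a\quad(a>0),\qquad \sum_k\lambda_kT_k(\lambda)=L .
\end{equation}
If $0\le s\le t\le\min_{k\in S}T_k(\lambda)$, $y=x^\lambda(s)\wedge\one$ and $z=x^\lambda(t)\wedge\one$, then
\begin{equation}\label{sandwich}
c(z)-c(y|_Sz)\ \le\ (t-s)\sum_{k\in S}\lambda_k\ \le\ c(z|_Sy)-c(y).
\end{equation}
\end{proposition}

A solution on $[0,L]$ which ends at $\one$ can be continued linearly. Lemma \ref{cap} b) and Proposition \ref{flow} therefore give
\begin{equation}\label{char}
\Lambda(\Gamma)=\Big\{\lambda\in(0,\infty)^m:\ \sum_k\lambda_k=1,\ T_1(\lambda)=\dots=T_m(\lambda)\Big\},
\end{equation}
and the parametrizations belonging to $\lambda\in\Lambda(\Gamma)$ are necessarily $\gamma_k\circ x_k^\lambda$.

\begin{remark}
For an abstract cost function $c$, the problem of joining $0$ to $\one$ by a solution of \eqref{star} is known in economics as ordinal proportional cost sharing \cite{Spr,WZ}. We use no results from that theory.
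\end{remark}

Section \ref{appl} contains consequences and an example. Theorem \ref{generic} is proved in Section \ref{secgen}, which is independent of the reduction above. Section \ref{secuni} proves Proposition \ref{flow} and Theorem \ref{unique}, and Section \ref{secmany} proves Theorem \ref{many}. Lemma \ref{cap} is proved in the appendix.

\section{Applications and examples}\label{appl}

By the growth theorem, the limit in \eqref{ODE} is uniform in $p$ and locally uniform in $s$ and $z$. Hence $f_s$ depends continuously on $(p,s)\in\mathcal H\times[0,\infty)$.

\begin{proof}[Proof of Corollary \ref{pomm}]
For $p\in\mathcal G$, the only chain starting at $f_0$ has Herglotz measures without atoms. So its field is not of the form \eqref{atomic}. These functions $f_0$ are dense in $\mathcal S$, because $\mathcal G$ is dense in $\mathcal H$ and the continuous map $p\mapsto f_0$ has dense image.

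Suppose that a measurable field $\tilde p$ on $[0,T]$ produces the same domain $\varphi_{0,T}(\D)$ as $p$, and hence the same map $\varphi_{0,T}$. Continue $\tilde p$ by $p$ after time $T$. The resulting chain starts at $f_T\circ\varphi_{0,T}=f_0$, so $\tilde p=p$ almost everywhere.
\end{proof}

Theorem \ref{many} shows that constant coefficients do not give a canonical description of an $m$-slit. We obtain one, for every $m$, if we prescribe the coefficients (for instance $\lambda_k=1$) and let the slits finish at different times.

\begin{corollary}
Let $\Gamma$ be an $m$-slit and $\lambda\in(0,\infty)^m$. There are unique times $T_k$ and unique parametrizations of $\Gamma_k$ on $[0,T_k]$, continued as constants after $T_k$, such that
\[
\dot g_t(z)=\sum_{k:\,t<T_k}\lambda_k\,V(\xi_k(t),g_t(z);D_t)\qquad\text{for all }t\notin\{0,T_1,\dots,T_m\}.
\]
\end{corollary}

\begin{proof}
By Lemma \ref{cap} b), the admissible paths in $[0,1]^m$ are exactly the paths $x\wedge\one$ with $x$ a solution of \eqref{star} starting at $0$. Now apply Proposition \ref{flow}.
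\end{proof}

In \cite[Section 2]{BS16} it is noted that inequality (3.3) of that paper was known only for $\Omega=\D$. It is a special case of the next statement.

\begin{corollary}
In every circular slit disk, $c(x\vee y)+c(x\wedge y)\le c(x)+c(y)$ for all $x,y\in[0,1]^m$.
\end{corollary}

\begin{proof}
By continuity we may assume $x,y\in(0,1]^m$. Integrate $\nabla c$ along the parallel segments from $x\wedge y$ to $x$ and from $y$ to $x\vee y$. By Lemma \ref{cap} c), the second integral is at most the first.
\end{proof}

\begin{example}
We describe informally the mechanism behind Theorem \ref{many} for three radial slits. Write $\lambda_k=1/(1+\eps\eta_k)$. As long as the slits do not interact, slit $k$ falls behind schedule at the rate $\eps\eta_k$. If slits $j$ and $k$ run side by side, the one in front shields the other, and their two delays are replaced by the mean value. Call this averaging $A_{jk}$.

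Let the slits grow separately for time $16$. Then let the pairs $31$, $23$, $12$ meet briefly, and finally let the slits grow separately for time $1$. The vector of delays at the end is $\eps(I+16A_{12}A_{23}A_{31})\eta$. This matrix has determinant $-17$, whereas without the meetings it would be $17I$. The change of orientation is what makes the map $\lambda\mapsto(T_k(\lambda))_k$ fold.
\end{example}

\section{Proof of Theorem \ref{generic}}\label{secgen}

We approximate a given vector field by the field of $n$ slits which wind around each other very fast. Each of them then shields all the others, so no slit can be shortened with much effect unless all are. Baire's theorem turns this into exact rigidity. The model for this use of category is Bing's theorem that a generic continuum is hereditarily indecomposable \cite{Bing}.

Let $n\ge2$, $0<d\le\pi$ and $R\ge1$. Let $U_1,\dots,U_n$ be real $C^1$ functions on $[0,\infty)$ with $|\dot U_k|\le R$, whose mutual distances modulo $2\pi$ are at least $d$. Consider the field \eqref{atomic} with $m=n$, $\lambda_k=1/n$ and $\xi_k=e^{iU_k}$. In the coordinate $\varphi=e^{iz}$, $z\in\Ha$, equation \eqref{ODE} becomes
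\begin{equation}\label{cot}
\dot z=-\frac1n\sum_{k=1}^n\cot\frac{z-U_k(t)}2 .
\end{equation}
It is well known that regular driving functions generate slits, see for example \cite{Sch12}. We include a proof because we need the estimate in part b).

\begin{lemma}\label{tips}
For each $k$ and $s\ge0$ there is exactly one solution $t\mapsto z_k(s,t)\in\Ha$, $t>s$, of \eqref{cot} which tends to $z_k(s,s):=U_k(s)$ as $t\downarrow s$.
\begin{enumerate}
\item[a)] For $T>0$, the curves $\sigma\mapsto e^{iz_k(\sigma,T)}$, $0\le\sigma\le T$, are pairwise disjoint simple arcs. The domain $\varphi_{s,T}(\D)$ is $\D$ minus the parts $s\le\sigma<T$ of these arcs.
\item[b)] Fix $n$, $d$ and $C_0>0$. As $R\to\infty$, we have $z_k(s,t)-U_k(s)\to0$ uniformly for $0\le t-s\le C_0/R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $r=t-s$ and $h=z-U_k(t)$. Then $\dot h=-\frac2{nh}+b(t,h)$, where $b$ is continuous, holomorphic in $h$, and $|b|+|\partial_hb|\le CR$ for $|h|\le d/2$. Here and below, $C$ depends only on $n$ and $d$. For $q=h^2$ we obtain the equation
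\begin{equation}\label{picard}
q(r)=-\frac{4r}n+\int_0^r2h(r')\,b(s+r',h(r'))\,dr',\qquad h=\sqrt q\in\overline\Ha .
\end{equation}
Let $X$ be the set of continuous $q$ on $[0,r_0]$ with $|q(r)+4r/n|\le r/n$. It is complete in the metric $\sup|q-\tilde q|/r$. For $q,\tilde q\in X$ we have
\begin{equation}\label{hbounds}
\sqrt{3r/n}\le\Im h\le|h|\le\sqrt{5r/n},\qquad |h-\tilde h|\le C|q-\tilde q|/\sqrt r .
\end{equation}
So the integral in \eqref{picard} is at most $CRr^{3/2}$ in modulus, and the right side has Lipschitz constant at most $CR\sqrt{r_0}$ as a function of $q$. For $r_0=a/R^2$ with a small $a=a(n,d)$, it is a contraction of $X$. Its fixed point depends continuously on $s$, and it continues to a solution of \eqref{cot} for all later times. Thus $z_k$ exists and is jointly continuous. Any solution with the same limit has $\dot q\to-4/n$ as $r\to0$, so it lies in $X$ for a smaller $r_0$. This proves uniqueness.

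a) A point is omitted by $\varphi_{s,T}$ if and only if the solution through it at time $T$, followed backwards, ceases to exist at some time $\sigma\in[s,T)$. In that case $\Im z\to0$ as $t\downarrow\sigma$. At any fixed distance from the poles, $|\dot z|$ and $\Im\dot z/\Im z$ are bounded. Hence $z$ accumulates at a pole $U_k(\sigma)$ modulo $2\pi$, and in fact converges to it. So the point is $e^{iz_k(\sigma,T)}$. It determines $k$ and $\sigma$, which shows that the arcs are simple and disjoint.

b) For $r\le r_0$, \eqref{hbounds} gives $|z-U_k(s)|\le\sqrt{5r_0/n}+Rr_0=O(1/R)$. At $r=r_0$, the imaginary part $y=\Im z$ is at least a constant multiple of $1/R$. With $u_j=\Re z-U_j$, equation \eqref{cot} reads
\[
\dot y=\frac1n\sum_j\frac{\sinh y}{\cosh y-\cos u_j},\qquad \Re\dot z=-\frac1n\sum_j\frac{\sin u_j}{\cosh y-\cos u_j}.
\]
Thus $0<\dot y\le\coth(y/2)$, so $y=O(R^{-1/2})$ for $r\le C_0/R$. Since $\sin^2u\le2(\cosh y-\cos u)$, we also have $(\Re\dot z)^2\le2\dot y/y$. By the Cauchy--Schwarz inequality, $\Re z$ changes by $O(\sqrt{(\log R)/R})$ on $r_0\le r\le C_0/R$.
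\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
1) For $N\in\N$, let $\mathcal A_N$ be the set of $p\in\mathcal H$ whose Herglotz measure has an atom of mass at least $1/N$ at some time $t\le N$. This set is closed, by weak convergence of the Herglotz measures. It has no interior, since the fields $p(t,\varrho z)$, $\varrho<1$, have no atoms.

Let $\mathcal B_N$ be the set of $p\in\mathcal H$ for which there are $\tau\in[0,N]$ and $F\in e^\tau\mathcal S$ with
\[
f_0(\D)\subset F(\D)\qquad\text{and}\qquad\max_{|z|\le1/2}|F(z)-f_\tau(z)|\ge1/N .
\]
This set is closed too: $\mathcal S$ is compact, subordination passes to limits, and $f_\tau$ is continuous in $(p,\tau)$. Every $p$ outside $\bigcup_N(\mathcal A_N\cup\mathcal B_N)$ has the two properties in the theorem. By Baire's theorem it remains to show that $\mathcal B_N$ has no interior.

2) Let $\mathcal O\subset\mathcal H$ be open and nonempty. By dilating in $z$ and mollifying in $t$, we find a field in $\mathcal O$ whose Herglotz measures are $\nu(t,u)\,du$ at $\xi=e^{iu}$, where $\nu$ is smooth, positive, and independent of $t$ for large $t$. Let $Q(t,\cdot)$ be the inverse function of $u\mapsto\int_0^u\nu(t,v)\,dv$. It is smooth, and $Q(t,v+1)=Q(t,v)+2\pi$. For $\omega>2$ put
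\[
U_k(t)=Q\big(t,\tfrac kn+\omega t\big),\qquad p_\omega(t,z)=\frac1n\sum_{k=1}^n\frac{e^{iU_k(t)}+z}{e^{iU_k(t)}-z}.
\]
This is a Riemann sum for the Herglotz integral. So we can fix $n$ such that $p_\omega\in\mathcal O$ for all $\omega$. Lemma \ref{tips} applies, with $d$ independent of $\omega$ and with $R$ a constant multiple of $\omega$. Moreover, uniformly in $s$,
\begin{equation}\label{wind}
U_k(s+2/\omega)-U_k(s)=4\pi+O(1/\omega).
\end{equation}
We show that $p_\omega\notin\mathcal B_N$ for large $\omega$.

3) Let $(f_t)$ be the chain of $p_\omega$. Let $\tau\le N$ and $F\in e^\tau\mathcal S$ with $f_0(\D)\subset F(\D)$. Put $T=N+1$ and $\beta_k(\sigma)=f_T(e^{iz_k(\sigma,T)})$ for $0\le \sigma<T$. By Lemma \ref{tips} a),
\[
f_s(\D)=f_T(\D)\setminus\bigcup_k\beta_k[s,T),\qquad 0\le s\le T.
\]
The set $Y=\hat\C\setminus F(\D)$ is compact and connected and contains $\infty$. It meets $f_T(\D)$ because $\tau<T$, and it does so only along the arcs $\beta_k$. Let $s$ be minimal such that $\beta_j(s)\in Y$ for some $j$. Then $f_s(\D)\subset F(\D)$, so $s\le\tau$.

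We also have $\beta_j[s,T)\subset Y$. Indeed, if $\beta_j(\sigma)\notin Y$ for some $\sigma>s$, then $Y\cap\beta_j[0,\sigma]$ would be a nonempty proper subset of $Y$ which is open and closed in $Y$.

4) Put $t=s+2/\omega$ and $\zeta(\sigma)=e^{iz_j(\sigma,t)}$ for $s\le\sigma<t$. Then $f_t(\zeta(\sigma))=\beta_j(\sigma)\in Y$. By Lemma \ref{tips} b), $|z_j(\sigma,t)-U_j(\sigma)|\le\eps$, where $\eps=\eps(\omega)\to0$. By \eqref{wind}, for large $\omega$ there is a compact subarc of $\zeta$ along which the argument increases by exactly $2\pi$. Close it up by a radial segment $I\subset\{r\xi:e^{-\eps}\le r<1\}$, $|\xi|=1$. The resulting closed curve in $\D$ winds once around $0$.

Let $G=-\log|F^{-1}|$ on $F(\D)$ and $G=0$ on $Y$. The function
\[
v(w)=G(f_t(w))+\log|w|
\]
is subharmonic in $\D$, and $v(0)=\tau-t$. If $f_t(w)=F(w')$, the growth theorem gives $e^t|w|/4\le e^\tau|w'|/(1-|w'|)^2$. Treating the cases $|w'|\le\frac12$ and $|w'|>\frac12$ separately, we get $v\le M:=N+\log16$ in $\D$.

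On $\zeta$ we have $v\le0$. On $I$ the positive harmonic function $P(w)=\Re\frac{\xi+w}{\xi-w}$ is at least $2/\eps$. So $v\le\frac12M\eps P$ on the whole closed curve, and the maximum principle gives $\tau-t\le M\eps/2$.

5) We have shown that $0\le\tau-s\le2/\omega+M\eps/2$. This bound tends to $0$ and does not depend on $F$ or $\tau$. Now $f_s=F\circ\psi=f_\tau\circ\varphi_{s,\tau}$, where $\psi$ and $\varphi_{s,\tau}$ are self-maps of $\D$ which fix $0$ and have derivative $e^{s-\tau}$ there. They tend to the identity as $\omega\to\infty$. By the distortion theorem, $\max_{|z|\le1/2}|F-f_\tau|\to0$ uniformly in $F$ and $\tau$. Hence $p_\omega\notin\mathcal B_N$ for large $\omega$.
\end{proof}

\section{Proof of Proposition \ref{flow} and Theorem \ref{unique}}\label{secuni}

\begin{proof}[Proof of Proposition \ref{flow}]
1) We begin with the usual comparison argument for cooperative systems. Let $x,y$ be solutions for $\lambda\le\mu$, respectively, with $x(0)\le y(0)$. We claim that $x\le y$. The path $\tilde y(t)=y(\eps+(1+\eps)t)$ is a solution for $(1+\eps)\mu$, and $\tilde y_k(0)>x_k(0)$ for all $k$. Suppose there is a first time at which $x_k=\tilde y_k$ for some $k$. At that time $w_k(x)\ge w_k(\tilde y)$ by Lemma \ref{cap} c). So $\tilde y_k-x_k$ has a positive derivative there, which is impossible. Letting $\eps\to0$ proves the claim. In particular, solutions are unique.

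2) For $0<\delta<1$, the right side of \eqref{star} is continuous on $\{x\ge\delta\one\}$ and lies between positive constants there. So there is a solution $x^{(\delta)}$ starting at $\delta\one$. By 1), these solutions decrease to a limit $x$ as $\delta\downarrow0$. As long as $x^{(\delta)}_k(t)\le1$, Lemma \ref{cap} c) gives
\[
\lambda_kt=\int_0^tw_k(x^{(\delta)})\,dx_k^{(\delta)}\le c\big(\delta,\dots,x^{(\delta)}_k(t),\dots,\delta\big).
\]
Hence $x_k(t)>0$ for $t>0$. We may therefore pass to the limit in the integral form of \eqref{star} on compact subintervals of $(0,\infty)$. Furthermore, $c(x^{(\delta)}(t)\wedge\one)\le c(\delta\one)+t\sum\lambda_k$, so $x(t)\to0$ as $t\to0$. Thus $x^\lambda:=x$ is a solution. Its coordinates increase strictly to $\infty$.

3) By uniqueness, $x^{a\lambda}(t)=x^\lambda(at)$. If $\lambda/a\le\mu\le a\lambda$, then 1) gives $T_k(\lambda)/a\le T_k(\mu)\le aT_k(\lambda)$, so $T_k$ is continuous. The derivative of $c(x^\lambda(t)\wedge\one)$ is $\sum_{k:\,t<T_k}\lambda_k$, apart from finitely many $t$. Integration completes the proof of \eqref{sum}.

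For $0<s\le r\le t$ and $k\in S$, Lemma \ref{cap} c) gives
\[
w_k(x^\lambda(r)|_Sz)\le w_k(x^\lambda(r))\le w_k(x^\lambda(r)|_Sy).
\]
Multiply by $\dot x^\lambda_k(r)$, sum over $k\in S$ and integrate to get \eqref{sandwich}. The case $s=0$ follows by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
1) Put $F_k(\lambda)=\lambda_kT_k(\lambda)/L$. Then $\sum F_k=1$. By \eqref{sandwich} with $S=\{k\}$ and Lemma \ref{cap} c),
\[
F_k\ge b_k:=1-\cp(\Gamma\setminus\Gamma_k)/L>0 .
\]
So $F$ maps the nonempty compact convex set $\{\lambda\ge b,\ \sum\lambda_k=1\}$ continuously into itself. By Brouwer's theorem it has a fixed point, and there all $T_k$ equal $L$. Part 1 now follows from \eqref{char} and the sentence containing it.

2) Suppose that $\lambda\ne\mu$ both belong to $\Lambda(\Gamma)$. Put
\[
x=x^\lambda,\qquad y=x^\mu,\qquad r_k=\lambda_k/\mu_k,\qquad h_k=y_k^{-1}\circ x_k .
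\]
Then $\min r_k<1<\max r_k$, $h_k(0)=0$, $h_k(L)=L$, and
\begin{equation}\label{h}
\dot h_k(t)=r_k\,\frac{w_k(y(h_k(t)))}{w_k(x(t))},\qquad t>0.
\end{equation}
The points $y(h_k(t))$ and $x(t)$ have the same $k$-th coordinate. Their $j$-th coordinates are $y_j(h_k(t))$ and $y_j(h_j(t))$. Lemma \ref{cap} c) and d) therefore give the following rules, of which the last two concern three chordal slits.
\begin{enumerate}
\item[(i)] Where all $h_j$ agree, $\dot h_k=r_k$. Where $h_k=\min_jh_j$, $\dot h_k\ge r_k$.
\item[(ii)] Where $h_1=h_2\le h_3$, we have $\dot h_2/\dot h_1\ge r_2/r_1$.
\item[(iii)] Where $h_2=h_3$, we have $\dot h_3/\dot h_2\ge r_3/r_2$ if $h_1\le h_2$, and $\dot h_3/\dot h_2\le r_3/r_2$ if $h_1\ge h_2$.
\end{enumerate}
Since $h_k(L)=L$, rule (i) implies:
\begin{equation}\label{nomin}
\text{if $r_k>1$, then $h_k=\min_jh_j$ cannot hold on all of $(0,L)$.}
\end{equation}

3) Let $m=2$, say $r_1<1<r_2$. By (i), $h_2-h_1$ has a positive derivative at each positive zero. So $L$ is the only such zero, and $h_2<h_1$ on $(0,L)$. This contradicts \eqref{nomin}.

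4) Consider three chordal slits. Exchanging $\lambda$ and $\mu$ inverts the $r_k$, so there are only two cases.

Suppose first that $r_2>r_1$ and $r_2>r_3$. Then $r_2>1$. By (i), $h_2<\min\{h_1,h_3\}$ just before $L$. Let $(t_0,L)$ be the maximal interval on which this holds. If $t_0>0$, then at $t_0$ either $h_1=h_2\le h_3$ or $h_3=h_2\le h_1$. In the first case (ii) gives $\dot h_2>\dot h_1$, and in the second (iii) gives $\dot h_2>\dot h_3$. Both contradict the inequality to the right of $t_0$. So $t_0=0$, contrary to \eqref{nomin}.

Suppose next that $r_1\le r_2\le r_3$. Then $r_1<r_3$. Replace $\lambda_k$ by $(1+\eps)^k\lambda_k$, and start both solutions at $\delta\one$ instead of $0$. The corresponding functions $\tilde h_k$ vanish at $0$. They obey (i)--(iii), now also at $t=0$, with ratios $\tilde r_1<\tilde r_2<\tilde r_3$. So $\tilde h_1<\tilde h_2<\tilde h_3$ for small $t>0$. By (ii) and (iii) there is no first time at which one of these inequalities fails.

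Let $\delta\to0$ and then $\eps\to0$. The solutions converge to $x$ and $y$, by the proof of Proposition \ref{flow}. As $y_k$ is strictly increasing, $\tilde h_k\to h_k$. Thus $h_1\le h_3$ on $(0,L)$, with equality at $L$. Hence $r_1=\dot h_1(L)\ge\dot h_3(L)=r_3$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{many}}\label{secmany}

We introduce a finite model for the map $T=(T_1,\dots,T_m)$ and show that slits realize it to any accuracy. Then we construct models with many solutions. Throughout, $m$ is as in Theorem \ref{many}.

A \emph{team} is a subset of $\{1,\dots,m\}$ of the form $\{k\}$ or $\{k,k+1\}$. In the radial case, $\{m,1\}$ is also a team. For a team $S$, a number $\ell>0$ and $\lambda\in(0,\infty)^m$, define $W^\lambda_{S,\ell}\colon\R^m\to\R^m$ as follows. Given $t\in\R^m$, let $\tau$ be the solution of
\begin{equation}\label{water}
\sum_{k\in S}\lambda_k(\tau-t_k)_+=\ell,
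\end{equation}
and replace $t_k$ by $\max\{t_k,\tau\}$ for $k\in S$. Thus member $k$ arrives at time $t_k$ at a job of size $\ell$, and works on it at rate $\lambda_k$ until it is done. The map is jointly continuous in $(\lambda,t)$. It preserves order and commutes with adding multiples of $\one$, so it is $1$-Lipschitz in the maximum norm.

A \emph{schedule} is a finite sequence of \emph{stages} $(S_i,\ell_i)$, $i=1,\dots,q$, in which every index $k$ occurs. We put
\[
T^0(\lambda)=W^\lambda_{S_q,\ell_q}\circ\dots\circ W^\lambda_{S_1,\ell_1}(0).
\]

\begin{lemma}\label{realize}
For every schedule and every $\eps>0$ there are an $m$-slit with distinct starting points and a number $\delta>0$ such that
\[
\|T(\lambda)/\delta-T^0(\lambda)\|_\infty\le\frac{6q\eps}{\min_k\lambda_k}\qquad\text{for all }\lambda\in(0,\infty)^m .
\]
The same estimate holds for every $m$-slit which is uniformly close enough to this one.
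\end{lemma}

\begin{proof}
We draw all curves in $\Ha$, close to $\R$. In the radial case they are then mapped into $\Omega$ by $z\mapsto e^{iz}$.

1) \emph{Spikes.} Let $a=2\pi/m$. The team $\{k\}$ gets the foot point $u_S=(k-\frac12)a$, and $\{k,k+1\}$ gets $u_S=ka$. In the radial case, the foot point of $\{m,1\}$ is read as $0$ by slit $1$ and as $2\pi$ by slit $m$.

For small $s$, let $y_S(s)$ be the height of the vertical segment at $u_S$ which has capacity $s$. For $\sigma=(\sigma_S)$, let $\Sigma(\sigma)$ be the union of the segments of heights $y_S(\delta\sigma_S)$. The foot points are distinct, so Lemma \ref{cap} a) shows that the capacity of such a union is additive to first order. Fix $\delta$ so small that
\begin{equation}\label{spikes}
\Big|\delta^{-1}\cp\Sigma(\sigma)-\sum_S\sigma_S\Big|\le\frac\eps2\qquad\text{whenever }0\le\sigma_S\le\sum_i\ell_i\text{ for all }S.
\end{equation}
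Put $\ell(S,i)=\sum_{j\le i,\ S_j=S}\ell_j$ and $H_{S,i}=y_S(\delta\,\ell(S,i))$.

2) \emph{Slits.} Let $\chi(u)=\min\{1,(2-|u|)_+\}$ and let $0<\rho<a/10$ be small. On the interval $I_k=[(k-1)a+\rho,\,ka-\rho]$ define
\[
F_{k,i}(u)=i\rho+\sum_{S\ni k}H_{S,i}\,\chi\Big(\frac{u-u_S}\rho\Big).
\]
These functions increase strictly with the index $i$. Slit $k$ starts on $\R$ at the left end of $I_k$ and goes through the stages $i$ with $k\in S_i$ in their order. In stage $i$ it rises vertically to the graph of $F_{k,i}$ and then follows this graph to the opposite end of $I_k$. The resulting zigzags $\gamma_k$ are disjoint simple polygonal arcs. Let $J_{k,i}$ be the closed parameter interval of $\gamma_k$ belonging to stage $i$.

3) \emph{Capacities.} Let $x\in J_{k,i}$ and $S=S_i$. Let $Y$ be the greatest height of $\gamma_k[0,x]$ in the window $|u-u_S|\le2\rho$, or $0$ if the window has not been visited. Then $H_{S,i-1}\le Y\le H_{S,i}+i\rho$. Let $H$ be the point of $[H_{S,i-1},H_{S,i}]$ nearest to $Y-i\rho$, and define $P_{k,i}(x)\in[0,\ell_i]$ by
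\[
H=y_S\big(\delta\,(\ell(S,i-1)+P_{k,i}(x))\big).
\]
Then $P_{k,i}$ equals $0$ at the left end of $J_{k,i}$ and $\ell_i$ at the right end. Continue it to $[0,1]$ by these constants.

Outside the windows, the slits have height at most $q\rho$. Inside a window, a slit attains every height between $q\rho$ and its greatest one. Hence, for $x\in[0,1]^m$, the set $\partial\cup K_x$ lies within Hausdorff distance $O(\rho)$ of $\partial\cup\Sigma(\sigma)$, where
\[
\sigma_S=\max_{k\in S}\sum_{i:\,S_i=S}P_{k,i}(x_k)=\sum_{i:\,S_i=S}\max_{k\in S}P_{k,i}(x_k).
\]
The second equality holds because the members of $S$ go through the stages of $S$ in the same order. The distance estimate remains true if the curves are moved uniformly by at most $\rho$. The vectors $\sigma$ range over a compact set. So \eqref{spikes} and the kernel theorem (fact (F1) in the appendix) give, for small $\rho$,
\begin{equation}\label{model}
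\Big|\frac{c(x)}\delta-\sum_{i=1}^q\max_{k\in S_i}P_{k,i}(x_k)\Big|\le\eps\qquad\text{for all }x\in[0,1]^m .
\end{equation}
This holds for the perturbed curves too. It is unaffected by reparametrizing the curves together with the $P_{k,i}$.

4) \emph{Times.} Write $x(t)=x^\lambda(\delta t)\wedge\one$. Let $t^i_k$ be the time at which slit $k$ has completed all its stages with index at most $i$. Thus $t^0=0$ and $t^q=T(\lambda)/\delta$. Fix $i$ and put
\[
S=S_i,\qquad P(t)=\max_{k\in S}P_{k,i}(x_k(t)),\qquad \tau^*=\min_{k\in S}t^i_k .
\]
Suppose that during $[s,t]$ we have $x_k\in J_{k,i}$ for $k$ in a set $S'\subset S$, while $P_{k,i}(x_k)$ is constant for $k\in S\setminus S'$. Apply \eqref{sandwich} to $S'$ and insert \eqref{model}. All terms except the $i$-th cancel on both sides, and we obtain
\begin{equation}\label{work}
\Big|(t-s)\sum_{k\in S'}\lambda_k-\big(P(t)-P(s)\big)\Big|\le2\eps .
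\end{equation}

We have $P=0$ at the first arrival time $\min_{k\in S}t_k^{i-1}$, and $P(\tau^*)=\ell_i$. Split the interval between these two times at the second arrival time, if that lies inside. Applying \eqref{work} to the at most two pieces gives
\[
\Big|\sum_{k\in S}\lambda_k(\tau^*-t_k^{i-1})_+-\ell_i\Big|\le4\eps .
\]
So $\tau^*$ is within $4\eps/\min\lambda_k$ of the solution $\tau$ of \eqref{water} for the data $t^{i-1},\ell_i$.

If $t^i_k>\tau^*$ for some $k\in S$, then the other member of $S$ has finished the stage at $\tau^*$, and $P=\ell_i$ from then on. In this case \eqref{work} gives
\[
0\le t^i_k-\max\{\tau^*,t_k^{i-1}\}\le2\eps/\lambda_k,
\]
and this is trivially true if $t_k^i=\tau^*$. Altogether, $\|t^i-W^\lambda_{S_i,\ell_i}(t^{i-1})\|_\infty\le6\eps/\min\lambda_k$. The maps $W$ are $1$-Lipschitz, so summing over $i$ proves the lemma.
\end{proof}

Next we rescale the model near $\lambda=\one$. A \emph{program} takes an input $\eta\in\R^m$, starts with $\theta=0$, and applies finitely many operations of the following kinds:
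\begin{enumerate}
\item[(P1)] $\theta\mapsto\theta+\ell\eta$, with $\ell>0$;
\item[(P2)] $\theta\mapsto\theta+b$, with $b\in\R^m$;
\item[(P3)] $\theta\mapsto W^{\one}_{S,\ell}(\theta)$, with a team $S$ of two members and $\ell>0$.
\end{enumerate}
Its output is denoted by $\Theta(\eta)$.

\begin{lemma}\label{program}
For every $N$ there is a program, containing an operation (P1), such that $\Theta$ has $N$ zeros near each of which it is affine and invertible.
\end{lemma}

\begin{proof}
1) Let $S=\{j,k\}$ be a team, $n=e_j-e_k$ and $d=\theta_j-\theta_k$. From \eqref{water} we get
\[
W^\one_{S,\ell}(\theta)=\theta+\tfrac\ell2(e_j+e_k)-\tfrac12\max\{-\ell,\min\{d,\ell\}\}\,n .
\]
Combined with (P2), this yields two further operations. First, for large $\ell$ we obtain the averaging $A_{jk}\theta=\theta-\frac12dn$ on any prescribed bounded set. Second, for any $a\in\R$ we obtain $\theta\mapsto\theta-\frac12\min\{(d-a)_+,1\}\,n$. Let $a_{i+1}>a_i+1$. Applying the second operation with $a_N,\dots,a_1$, in this order, gives
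\begin{equation}\label{stair}
\theta\mapsto\theta-\tfrac12\phi(d)\,n,\qquad \phi(d)=\sum_{i=1}^N\min\{(d-a_i)_+,1\}.
\end{equation}

2) We give a sequence of operations (P1) and averagings whose matrix $M_-$ has negative determinant, while the matrix $M_+$ obtained by omitting the first averaging has positive determinant. The vector $\one$ is an eigenvector of both, with a positive eigenvalue. So it suffices to compute in the coordinates $u_i=\theta_{i+1}-\theta_i$ of the quotient space. There $A_{i,i+1}$ adds $u_i/2$ to the neighbors of $u_i$ and then sets $u_i$ to $0$.

For $m=3$ we are in the radial case, so $A_{31}$ is available. It maps $u$ to $\frac12(u_1-u_2,\,u_2-u_1)$. Take $M_-=I+16A_{12}A_{23}A_{31}$ and $M_+=I+16A_{12}A_{23}$. In the coordinates $u$ these are
\[
\begin{pmatrix}1&0\\2&-1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&0\\8&5\end{pmatrix},
\]
with determinants $-1$ and $5$.

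For $m=4$, let $B=A_{12}A_{23}A_{34}$ and $C=A_{23}A_{34}A_{12}$. Then
\[
Bu=\big(0,\ \tfrac{u_1}2+\tfrac{u_2}4+\tfrac{u_3}8,\ \tfrac{u_2}2+\tfrac{u_3}4\big),\qquad Cu=\tfrac{u_1+2u_2+u_3}4\,(1,0,1),
\]
and $CA_{23}u=\frac{u_1+u_2+u_3}4\,(1,0,1)$. Take $M_-=I+B(16I+64\,CA_{23})$ and $M_+=I+B(16I+64\,C)$. In the coordinates $u$ these are
\[
\begin{pmatrix}1&0&0\\18&15&12\\4&12&9\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&0&0\\18&25&12\\4&16&9\end{pmatrix},
\]
with determinants $-9$ and $33$. For $m>4$ we use the same operations. They multiply the coordinates $\eta_5,\dots,\eta_m$ by $81$, which does not affect the signs.

3) In each case the sequence begins with $\theta=\ell\eta$, followed by an averaging with a vector $n$. Let $\Pi$ be the product of the later averagings, and put $v=\frac12\Pi n$. Then $M_-=M_+-\ell\,vn^{\mathsf T}$. The determinant formula for a perturbation of rank one gives
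\[
\kappa:=\ell\,n^{\mathsf T}M_+^{-1}v=1-\frac{\det M_-}{\det M_+}>1 .
\]
Replace the first averaging by \eqref{stair} with $a_i=\kappa(i-\frac12)-\frac12$. The output becomes
\[
\Theta(\eta)=M_+\eta-\phi(\ell\,n^{\mathsf T}\eta)\,v .
\]
At the point $\kappa(i-\frac12)$, the function $\phi$ has the value $i-\frac12$, and nearby it has slope $1$. Hence $\Theta$ vanishes at $\eta^{(i)}=(i-\frac12)M_+^{-1}v$, $i=1,\dots,N$, and $\Theta(\eta)=M_-(\eta-\eta^{(i)})$ near $\eta^{(i)}$. By 1), some program has this output on a large ball containing all these points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{many}]
Take the program from Lemma \ref{program}. For $\eps>0$ we turn it into a schedule:
\begin{itemize}
\item (P1) becomes the stages $(\{k\},\ell)$, $k=1,\dots,m$;
\item (P2) becomes the stages $(\{k\},\eps(\beta+b_k))$, $k=1,\dots,m$, with a fixed $\beta>\|b\|_\infty$;
\item (P3) becomes the stage $(S,\eps\ell)$.
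\end{itemize}
Put $\lambda_k(\eta)=1/(1+\eps\eta_k)$. Stages of the first kind add $\ell\one+\eps\ell\eta$ to the vector of times. Those of the second kind add $\eps\beta\one+\eps b+O(\eps^2)$. For the third kind,
\[
W^\lambda_{S,\eps\ell}(s\one+\eps\theta)=s\one+\eps W^\lambda_{S,\ell}(\theta).
\]
Since $\lambda(\eta)\to\one$, induction over the operations gives numbers $s_\eps>0$ with
\[
\eps^{-1}\big(T^0(\lambda(\eta))-s_\eps\one\big)\to\Theta(\eta)\qquad(\eps\to0),
\]
locally uniformly in $\eta$.

Choose disjoint closed balls of radius $r$ around the zeros $\eta^{(i)}$, on which $\Theta(\eta)=M_-(\eta-\eta^{(i)})$. Fix a small $\eps$, and then apply Lemma \ref{realize} to the corresponding schedule with a sufficiently small error. We obtain an $m$-slit and a $\delta>0$ such that the continuous map
\[
\Psi(\eta)=\eps^{-1}\big(T(\lambda(\eta))/\delta-s_\eps\one\big)
\]
satisfies $|M_-^{-1}(\Psi-\Theta)|\le r$ on all $N$ balls. The same holds for all nearby $m$-slits. Then $\eta\mapsto\eta-M_-^{-1}\Psi(\eta)$ maps each ball into itself. By Brouwer's theorem, $\Psi$ has a zero in each ball.

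This gives $N$ different vectors $\lambda$ with $T_1(\lambda)=\dots=T_m(\lambda)=\delta s_\eps$. By \eqref{sum} they all have the same sum $L/(\delta s_\eps)$. So they remain different after normalization, and by \eqref{char} they are then coefficient vectors. Finally, a simple polygonal arc can be approximated uniformly by simple analytic arcs with the same starting point.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{cap}]
We use the following known facts. Let $D_x$ be the image of $g_x$. Let $h_{k;s}$ be the normalized map for the single slit $\gamma_k(0,s]$ in $\D$ or $\Ha$, and put $\zeta_k(s)=h_{k;s}(\gamma_k(s))$.
\begin{enumerate}
\item[(F1)] Let $K_n$ and $K$ be uniformly bounded finite unions of disjoint slits, and suppose that $\partial\cup K_n\to\partial\cup K$ in the Hausdorff metric. Then $g_{K_n}\to g_K$ and $\cp K_n\to\cp K$. This is the kernel theorem; for circular slit disks see the proof of \cite[Proposition 7]{BL}. Moreover, $\xi_k(x)$ and $V(\xi_k(x),g_x(z);D_x)$ are continuous in $x$, see \cite[Proposition 8, Lemma 19]{BL} and \cite[Section 2]{RS}.
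\item[(F2)] The partial derivatives of $c$ exist, and
\[
w_k(x)=L_k\,\alpha_k(x)^2,\qquad\alpha_k(x)=\big|(g_x\circ h_{k;x_k}^{-1})'(\zeta_k(x_k))\big| .
\]
The function $\alpha_k$ is positive and continuous. See \cite[Lemmas 15, 16]{BS16} for the radial case, and \cite[Section 4.6]{Law} or \cite[Section 3]{RS} for the chordal case.
\item[(F3)] $\partial_kg_x(z)=w_k(x)\,V(\xi_k(x),g_x(z);D_x)$. This is the equation for one slit, applied after the other slits have been mapped out, see \cite[Theorem 2]{BL} and \cite[Section 4.1]{Law}.
\end{enumerate}
The continuity proofs in these references use only kernel convergence and reflection, and they apply unchanged when all $m$ coordinates vary. For distinct starting points the facts hold on $[0,1]^m$. In general they hold near any $x\in(0,1]^m$, since $g_{x/2}$ maps the remaining parts of the slits to slits with distinct starting points. This gives a).

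b) By (F1)--(F3), $x\mapsto g_x(z)$ is $C^1$, so the condition is sufficient by the chain rule. The functions $V(\xi_k(x),\cdot\,;D_x)$ have different poles and are therefore linearly independent. Hence there are finitely many points $z_i\in\Omega\setminus\Gamma$ such that $x\mapsto(g_x(z_i))_i$ has an injective derivative at $x(t_0)$. Differentiability of $t\mapsto g_{x(t)}$ at $t_0$ thus implies that of $x(t)$. Comparing coefficients gives $w_k\dot x_k=\lambda_k$.

For c) and d), let $y$ arise from $x$ by increasing the $j$-th coordinate, and put $G=g_y\circ g_x^{-1}$. For $k\ne j$, $G$ extends analytically to $\xi_k(x)$, and (F2) gives
\begin{equation}\label{ratio}\tag{A}
w_k(y)=|G'(\xi_k(x))|^2\,w_k(x).
\end{equation}

\emph{The radial case.} Consider $f=\log(g_y/g_x)$ on $\Omega\setminus K_y$. Both maps send a collar of each circular slit of $\Omega$ to a collar of a proper circular arc, where the logarithm has a bounded branch. So $f$ is single valued, and its cluster values at these slits lie on finitely many bounded vertical segments. At the outer boundary $|g_y|\to1$, so the cluster values there have nonnegative real part. In particular, $\Re f$ is bounded below.

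The open left half-plane minus the segments is connected. It does not meet the boundary of the image of $f$, and it is not contained in that image. Hence it is disjoint from the image. As $f$ is an open map, $\Re f\ge0$. Thus $|G(w)|\ge|w|$, which implies $|G'(\xi_k(x))|\le1$. Now c) follows from \eqref{ratio}.

\emph{The chordal case.} We have $G^{-1}(w)=w+\int\frac{d\nu(s)}{s-w}$ with a positive measure $\nu$. It is supported on the interval which corresponds to the added piece of $\Gamma_j$. This interval contains $\xi_j(y)$ and no other $\xi_k(y)$. By \eqref{ratio},
\[
\frac{w_k(x)}{w_k(y)}=\Big(1+\int\frac{d\nu(s)}{(s-\xi_k(y))^2}\Big)^2\ge1,
\]
which is c). If $m=3$ and $j\in\{1,3\}$, then $\xi_2(y)$ is closer than $\xi_{4-j}(y)$ to every point of the support. So the ratio for $k=2$ is at least the ratio for $k=4-j$. This is d).
\end{proof}

\noindent Where an arXiv number is given, numbered statements refer to the arXiv version.

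\end{document}
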